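\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nk}{\nabla_{\!\kappa}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}

\title[Exact homogenization rates for perforated elastic media]{Exact homogenization rates for perforated elastic media with clamped holes, uniformly in the Lam\'e parameters}
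\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the exact order of the homogenization error for the Lam\'e system in a domain with a periodic array of small clamped holes. Matching upper and lower bounds are proved in $H^1$ and in $L^2$, for square integrable forces, in all dimensions and in all dilute regimes. The constants do not depend on the ratio of the Lam\'e parameters, up to and including the incompressible limit. The outer boundary is of class $C^1$ and may cut the holes, and the model hole is any compact set of positive capacity. For critical holes in two and three dimensions both errors are of order $\eps^2$, the square of the previous bound, and the $L^2$ rate persists in Lipschitz domains. We also identify the effective models that arise when the compressibility varies with the period.

\smallskip
\noindent{\bf Key words}: periodic homogenization, perforated domain, Lam\'e systems, nearly incompressible elasticity, optimal error estimates.

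\smallskip
\noindent{\bf Mathematics subject classification (MSC 2020)}: 35B27, 35J57, 74Q05
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the accuracy of effective models for an elastic body that is clamped at many small holes. Let $D^\eps\subset\R^d$, $d\ge2$, be obtained from a bounded domain $D$ by removing an $\eps$-periodic array of holes of size $\eps\eta$. The Lam\'e parameters satisfy $\mu>0$ and $d\lambda+2\mu>0$. After division by $\mu$, the displacement solves
\begin{equation}\label{eq:het}
-\cL u^\eps=f\quad\text{in }D^\eps,\qquad u^\eps=0\quad\text{on }\partial D^\eps,
\end{equation}
where
\[
\cL=\Delta+\kappa\nabla\dv,\qquad \kappa=(\lambda+\mu)/\mu .
\]
We allow every $\kappa\in[0,\infty]$. Large values describe nearly incompressible materials, and $\kappa=\infty$ stands for the Stokes system.

For the Laplace equation, Cioranescu and Murat \cite{CM} showed that holes of a critical size produce a term of order zero in the limit. Error estimates go back to Kacimi and Murat \cite{KM}. Operator estimates were proved by Khrabustovskyi and Post \cite{KP}, with the rate $\eps$ for critical holes when $d=3$; for general super-critical perforations see Sato \cite{Sato}. The theory for the Stokes system is due to Allaire \cite{Al1,Al2}. Jing treated all regimes at once by means of periodic cell problems and layer potentials, first for the Laplacian \cite{J20} and then for \eqref{eq:het} in \cite{J}. Jing, Lu and Prange \cite{JLP} extended this to the Stokes system. Sharp rates for Darcy's law with $\eta$ fixed are found in \cite{Shen,Loz}. Estimates uniform in the Lam\'e parameters were obtained for oscillating coefficients in \cite{GZ} and for high contrast inclusions in \cite{FJ}.

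The closest earlier result is the quantitative theorem of \cite{J}. For $d\ge3$ it bounds the $H^1$ error by $\eta^{(d-2)/2}$, plus a term measuring the distance to the limiting regime. It assumes that $\kappa$ is fixed, that all boundaries are of class $C^{1,\alpha}$, and that the effective solution lies in $W^{2,d}$. For $d=2$ the rate is $|\log\eta|^{-1/2}$ and the space is $W^{2,\infty}$. The same rates appear in \cite{JLP}. We replace them by
\begin{equation}\label{eq:rho}
\rho=\begin{cases}
|\log\eta|^{-1},&d=2,\\
\eta,&d=3,\\
\eta^2|\log\eta|^{1/2},&d=4,\\
\eta^{d/2},&d\ge5.
\end{cases}
\end{equation}
More precisely, Theorem \ref{thm:rate} gives the exact order of the worst error over $f\in L^2$, as a function of $\eps$ and $\eta$, with constants independent of $\kappa$. The uniformity in $\kappa$ shows that the algebraic law found in \cite{J} for super-critical holes is one of three possible limits; see Theorem \ref{thm:qual}.

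\medskip

As in \cite{Al2,J}, the approximation is the product of a periodic cell function and an effective solution. We keep the small parameters in the effective equation, as Righi and Shen \cite{RS} do for the Laplacian. There are two obstacles. First, the product has a small error in its divergence, and the energy multiplies that error by $\kappa$. We cannot invert the divergence on $D^\eps$, since the holes are rough and may form cusps with $\partial D$. We therefore make the effective solution constant near each hole while controlling its divergence, and then correct the remaining error away from the holes. This step adapts the restriction operator of Tartar \cite{Tar} and Allaire \cite{Al1}, and uses the classical skew-symmetric flux corrector \cite{JKO}; compare \cite{Loz}. Second, the effective solution need not lie in $H^2(D)$. We show instead that its energy does not concentrate near the holes, uniformly in $\kappa$, using the translation method of Savar\'e \cite{Sav} and Campanato's comparison argument \cite{Gia}.

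Section \ref{sec:main} contains the assumptions and the main results. In section \ref{sec:reg} we prove the regularity estimates, and in section \ref{sec:cell} we analyze the cell problem. In section \ref{sec:qual} we construct the corrector and identify the limits. Section \ref{sec:rate} completes the upper bounds and proves the lower bounds. Auxiliary lemmas are collected in the appendix.

\smallskip
\noindent{\bfseries Notations.} Components carry upper indices, and repeated indices $i,k,l$ are summed. We write $\|\cdot\|_E$ for the norm of $L^2(E)$ and $\langle v\rangle_E$ for the average on $E$. The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to the whole space, or to the torus $\bT^d=\R^d/\Z^d$ for periodic functions. Functions on $D$ or $D^\eps$ are extended by zero. We set $\delta(x)=\dist(x,\partial D)$ and
\[
\nk v=(\nabla v,\sqrt\kappa\,\dv v),
\]
so that $\langle\nk v,\nk\phi\rangle$ is the bilinear form of $-\cL$. Finally, $X\asymp X'$ means $cX\le X'\le CX$.

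\section{Preliminaries and main results}\label{sec:main}

\subsection{Geometric set-up and assumptions}
We make two assumptions.
\begin{itemize}
\item[(A1)] $D$ is a bounded connected open set with Lipschitz boundary.
\item[(A2)] $T\subset B_{1/2}$ is compact and has positive capacity. That is, there is $C_T$ such that $\|v\|_{B_1}\le C_T\|\nabla v\|_{B_1}$ for all smooth $v$ vanishing near $T$.
\end{itemize}
Put $\iota=0$ if $\partial D$ is of class $C^1$, and $\iota=1$ otherwise. Let $Y=[-\frac12,\frac12]^d$ and
\[
a=\eps\eta,\qquad x_j=\eps j,\qquad Q_j=x_j+\eps Y,\qquad D^\eps=D\setminus\bigcup_{j\in\Z^d}(x_j+aT).
\]
Unless stated otherwise, \emph{constants depend only on $d$, $D$ and $C_T$}. We always assume $\eps\le\eps_0$ and $\eta\le\eta_0$, where $\eps_0,\eta_0$ are small constants of this kind. No relation between $\eps$, $\eta$ and $\kappa$ is imposed.

\smallskip
\noindent{\bf Asymptotic regimes.} Define
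\[
\beta=\begin{cases}\eta^{d-2},&d\ge3,\\ |\log\eta|^{-1},&d=2,\end{cases}
\qquad \sigma=\eps\beta^{-1/2},\qquad s=\min(1,\sigma).
\]
The holes are super-critical, critical or sub-critical according as $\sigma$ tends to $0$, to a positive number, or to $\infty$. We shall often use the elementary relations
\begin{equation}\label{eq:rel}
\eps\le s,\qquad \beta\le\rho\le C\sqrt\beta,\qquad \frac a\sigma\le\eta^{d/2}\le\rho,\qquad \rho^2\asymp\beta^2\int_\eta^1r^{3-d}\,dr .
\end{equation}
Write $u^\eps=\cR^\eps f$ for the weak solution of \eqref{eq:het}. Lemma \ref{lem:cap} and the Poincar\'e inequality in $D$ give
\begin{equation}\label{eq:poinc}
\|\phi\|\le Cs\|\nabla\phi\|\quad\text{for }\phi\in H^1_0(D^\eps),\qquad \|\nk\cR^\eps f\|\le Cs\|f\|.
\end{equation}
When $\kappa=\infty$, each variational problem is posed on the divergence free elements of its function space, with $\nabla$ in place of $\nk$.

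\subsection{The cell functions and the effective problem}
Let $\cV$ be the closure in $H^1(\bT^d;\R^d)$ of the smooth fields vanishing near $\eta T$. For $\xi\in\R^d$, let $W\xi$ minimize $\|\nk v\|^2$ among the $v\in\cV$ with mean $\xi$, and let $A\xi\cdot\xi$ be the minimum. This defines a matrix field $W$ and a symmetric matrix $A$, and
\begin{equation}\label{eq:cell}
\langle\nk W\xi,\nk\phi\rangle=\int_YA\xi\cdot\phi\qquad\text{for all }\phi\in\cV .
\end{equation}
Put $W^\eps(x)=W(x/\eps)$. The cell functions of \cite{J} are the columns of $v^\eps=\beta W^\eps A^{-1}$.

Define the symmetric matrix $M=M(\kappa)$ by
\begin{equation}\label{eq:M}
\begin{aligned}
M\xi\cdot\xi&=\inf\{\|\nk v\|^2:\ v\in C^\infty_c(\R^d;\R^d),\ v=\xi\text{ near }T\},&&d\ge3,\\
M&=\frac{4\pi(1+\kappa)}{2+\kappa}\,I,&&d=2.
\end{aligned}
\end{equation}
It is continuous and nondecreasing in $\kappa<\infty$, and $cI\le M\le CI$ by Lemma \ref{lem:cell}. We let $M(\infty)$ be its limit. In all regimes we compare $u^\eps$ with the solution $u\in H^1_0(D)$ of
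\begin{equation}\label{eq:eff}
-\cL u+\sigma^{-2}Mu=f\quad\text{in }D .
\end{equation}

For rough holes in high dimensions, it is not clear that $W^\eps u$ lies in $H^1$. We therefore replace $u$ by its average in the immediate vicinity of each hole. Fix $\chi_0\in C^\infty_c(B_5)$ equal to $1$ on $B_4$, and set, for any $u\in H^1_0(D)$,
\begin{equation}\label{eq:check}
\xi_j=\langle u\rangle_{B_a(x_j)},\qquad \check u=u-\sum_j\chi_0\Big(\frac{x-x_j}{a}\Big)(u-\xi_j).
\end{equation}

\subsection{Main results}
The first theorem lists the limits of \eqref{eq:het} when all three parameters vary.

\begin{theorem}\label{thm:qual}
Assume {\rm(A1)} and {\rm(A2)}, and let $f\in L^2(D)$. Consider a sequence along which $\eps,\eta\to0$, $\sigma\to\sigma_0\in[0,\infty]$, and the finite numbers $\kappa$ tend to $\kappa_0\in[0,\infty]$. Put $M_0=M(\kappa_0)$.
\begin{itemize}
\item[(1)] If $\sigma_0>0$, then $u^\eps$ converges weakly in $H^1_0(D)$ to the solution of \eqref{eq:eff} with parameters $\kappa_0$ and $\sigma_0$.
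\item[(2)] If $\sigma_0=0$ and $\kappa\sigma^2\to\tau\in[0,\infty]$, then $\sigma^{-2}u^\eps$ converges strongly in $L^2(D)$ to the solution $v$ of
\[
\begin{aligned}
&M_0v=f&&\text{if }\tau=0,\\
&M_0v-\tau\nabla\dv v=f,\quad v\cdot\mathbf n|_{\partial D}=0&&\text{if }0<\tau<\infty,\\
&M_0v+\nabla p=f,\quad\dv v=0,\quad v\cdot\mathbf n|_{\partial D}=0&&\text{if }\tau=\infty .
\end{aligned}
\]
\end{itemize}
\end{theorem}

The main theorem gives the size of the error. With $\rho$ as in \eqref{eq:rho}, set
\begin{equation}\label{eq:E}
E_1=s\rho+a,\qquad E_0=s^2\rho+\sigma^2\rho^2 .
\end{equation}

\begin{theorem}\label{thm:rate}
Assume {\rm(A1)} and {\rm(A2)}. For all $\eps\le\eps_0$, $\eta\le\eta_0$ and $\kappa\in[0,\infty]$, the solutions of \eqref{eq:het} and \eqref{eq:eff} satisfy
\begin{align}
cE_1&\le\sup_{\|f\|_D=1}\|\nabla(u^\eps-W^\eps\check u)\|_D\le C\big(E_1+\iota\sqrt{sa}\big),\label{eq:H1}\\
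cE_0&\le\sup_{\|f\|_D=1}\|u^\eps-u\|_D\le C\big(E_0+\iota\,sa\big).\label{eq:L2}
\end{align}
If $d=2$, or if $d=3$ and $\partial D\in C^1$, then \eqref{eq:H1} also holds with $u$ in place of $\check u$.
\end{theorem}

In a $C^1$ domain the two errors thus have the exact orders $E_1$ and $E_0$. When $d\le3$ or $\sigma$ is bounded, these reduce to $s\rho$ and $s^2\rho$. For critical holes both are of order $\eps^2$ if $d\le3$, of order $\eps^2|\log\eps|^{1/2}$ if $d=4$, and of order $\eps^{d/(d-2)}$ if $d\ge5$. The corresponding bound in \cite{J} is $\eps$.

In a Lipschitz domain, \eqref{eq:rel} shows that the two sides of \eqref{eq:L2} still match when $d\le3$ or $\sigma$ is bounded, and those of \eqref{eq:H1} match when $d=2$. We do not determine whether the terms containing $\iota$ are needed in the remaining cases.

For comparison with \cite{J}, we also record estimates in terms of the limit equations.

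\begin{corollary}\label{cor:limit}
Assume {\rm(A1)} and {\rm(A2)}. If $\sigma\le1$, $\kappa<\infty$ and $f\in H^1(D)$, then
\begin{equation}\label{eq:layer}
\|\sigma^{-2}u^\eps-M^{-1}f\|\le C\big(\rho+((1+\kappa)\sigma^2)^{1/4}\big)\|f\|_{H^1(D)} .
\end{equation}
Now fix $\kappa<\infty$, let $\partial D\in C^1$, and let $T$ be the closure of a $C^{1,\alpha}$ domain. The following hold with constants that may also depend on $\kappa$ and $T$.
\begin{itemize}
\item[(1)] If $\sigma\le1$ and $f\in H^2\cap H^1_0(D)$, then $\zeta^\eps=\sigma^{-2}u^\eps-v^\eps f$ satisfies
\[
\|\nabla\zeta^\eps\|+\sigma^{-1}\|\zeta^\eps\|\le C(\sigma+\rho)\|f\|_{H^2(D)} .
\]
\item[(2)] Let $u_0$ solve \eqref{eq:eff} with $\sigma$ replaced by $\sigma_0\in(0,\infty]$. Then, with $C$ depending also on a positive lower bound for $\sigma$ and $\sigma_0$,
\[
\|u^\eps-W^\eps u_0\|_{H^1(D)}\le C\big(\rho+|\sigma^{-2}-\sigma_0^{-2}|\big)\|f\|+Ca\|f\| .
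\]
If $d\ge4$ and $\nabla u_0\in L^q$, $2<q<\infty$, the last term may be replaced by $C\eta^{d/2-d/q}\|\nabla u_0\|_{L^q}$.
\end{itemize}
\end{corollary}

The condition $f|_{\partial D}=0$ in (1) is also needed in the proof in \cite{J}, where $\zeta^\eps$ serves as a test function. The hypothesis $u_0\in W^{2,d}$ of that paper allows every finite $q$ in (2).

From now on $\kappa$ is finite. The case $\kappa=\infty$ is recovered in section \ref{sec:infty}.

\section{Regularity estimates uniform in the Lam\'e parameters}\label{sec:reg}

We call $v\in H^1(B)$ a \emph{solution with force $F$} in a ball $B$ if $v=0$ on $B\setminus D$ and $-\cL v=F$ in $B\cap D$. If $F=0$ we call it a \emph{null solution}.

\subsection{Interior and boundary estimates}

\begin{lemma}\label{lem:int}
Let $v$ be a solution with force $F$ in a ball $B_R\subset D$. Then
\[
\|\nabla^2v\|_{B_{R/2}}\le C\big(R^{-1}\|\nabla v\|_{B_R}+\|F\|_{B_R}\big).
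\]
If $F=0$, then $\sup_{B_{R/2}}|\nk v|\le CR^{-d/2}\|\nk v\|_{B_R}$.
\end{lemma}

\begin{proof}
We have $-\Delta\dv v=(1+\kappa)^{-1}\dv F$ and $-\Delta(\partial_iv^l-\partial_lv^i)=\partial_iF^l-\partial_lF^i$. Moreover $\Delta v^l=\partial_l\dv v+\partial_i(\partial_iv^l-\partial_lv^i)$. Interior estimates for the Laplacian give the first claim. If $F=0$, every component of $\nk v$ is biharmonic, which gives the second.
\end{proof}

Where $D$ is the region above a Lipschitz graph $x^d=\psi(x')$ with $\psi(0)=0$, we write
\begin{equation}\label{eq:cyl}
\Omega_t=\{|x'|<t,\ 0<x^d-\psi(x')<t\},\qquad v_h(x)=v(x-he_d).
\end{equation}

\begin{lemma}\label{lem:trans}
Suppose that $D$ has this form in $B_R(0)$, and let $v$ be a solution with force $F$ there. For $0<h\le cR$,
\begin{equation}\label{eq:trans}
\|\nk v\|^2_{B_{cR}\cap\{x^d<\psi+h\}}\le\|\nk(v-v_h)\|^2_{B_{cR}}\le C\frac hR\big(\|\nk v\|^2_{B_R}+R^2\|F\|^2_{B_R}\big).
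\end{equation}
The constants depend only on $d$ and on a bound for $\|\nabla\psi\|_{L^\infty}$.
\end{lemma}

\begin{proof}
The first inequality holds because $v_h=0$ where $x^d<\psi+h$. For the second, rescale so that $R$ is a constant and $B_R\supset\{|x'|<3,\ |x^d-\psi|<3\}$. Norms of $v$ and $F$ are taken on $B_R$. Choose a Lipschitz function $0\le\chi\le1$, equal to $1$ on $\Omega_1$ and supported in $\{|x'|<2,\ |x^d-\psi|<2\}$. For $0<h<1$ we have $\chi(v-v_h)\in H^1_0(\Omega_2)$ and $\|v-v_h\|_{\Omega_2}\le h\|\nabla v\|$. The mean of $\nabla\chi\cdot(v-v_h)$ over $\Omega_2$ is
\[
m=-\frac1{|\Omega_2|}\int(\chi-\chi_{-h})\dv v,\qquad\text{so that}\quad |m|\le Ch\|\dv v\| .
\]
With $\cB$ from Lemma \ref{lem:bog}, put
\begin{equation}\label{eq:test}
\phi=\chi(v-v_h)-\cB_{\Omega_2}\big(\nabla\chi\cdot(v-v_h)-m\big).
\end{equation}
Then $\dv\phi=\chi\dv(v-v_h)+m$ in $\Omega_2$. Hence $\|\phi\|+\|\nk\phi-\chi\nk(v-v_h)\|\le Ch\|\nk v\|$. Testing the equation with $\phi$ gives
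\[
\Big|\int\chi\,\nk v\cdot\nk(v-v_h)\Big|\le Ch\big(\|\nk v\|^2+\|F\|^2\big).
\]
Twice this integral equals $\int\chi|\nk(v-v_h)|^2+\int(\chi-\chi_{-h})|\nk v|^2$. Since $|\chi-\chi_{-h}|\le Ch$, the lemma follows.
\end{proof}

\subsection{Decay of the energy}

\begin{lemma}\label{lem:decay}
There is $R_0>0$ such that every null solution in a ball $B_R(x_0)$, $x_0\in\R^d$, $R\le R_0$, satisfies
\begin{equation}\label{eq:decay}
\|\nk v\|^2_{B_r(x_0)}\le C(r/R)^\gamma\|\nk v\|^2_{B_R(x_0)},\qquad 0<r\le R,
\end{equation}
with $\gamma=1$. One may take $\gamma=d-\frac12$ if $\partial D\in C^1$, and $\gamma=d$ if $B_R(x_0)\subset D$.
\end{lemma}

\begin{proof}
The last case follows from Lemma \ref{lem:int}. For the others it suffices to treat $x_0\in\partial D$. Indeed, for a general center we use the estimate at a nearest boundary point for radii above $\delta(x_0)$; for smaller radii either the interior estimate applies or $v=0$. At a boundary point, \eqref{eq:trans} with $h=Cr$ gives $\gamma=1$. It remains to consider $C^1$ boundaries.

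\smallskip
\emph{Step 1}: The half space. Let $w$ be a null solution in $B_1$ for the domain $\{x^d>0\}$, with $\|\nk w\|_{B_1}=1$. Let $w'$ be a tangential difference quotient of $w$ with small step. For $\frac12\le r<r'\le\frac34$, take a cut-off $\chi$ between $B_r$ and $B_{r'}$, and correct $\chi w'$ as in \eqref{eq:test}, on the half ball of radius $r'$. The resulting $\phi$ satisfies $\|\nk\phi-\chi\nk w'\|\le C/(r'-r)$. Testing the equation of $w'$ gives
\[
\|\nk w'\|^2_{B_r}\le\tfrac12\|\nk w'\|^2_{B_{r'}}+C(r'-r)^{-2}.
\]
The usual iteration in $r$ yields $\|\nk w'\|_{B_{1/2}}\le C$. By repetition, all tangential derivatives $\partial^\alpha w$ with $|\alpha|\le d$ are null solutions of bounded energy in a fixed smaller ball. By \eqref{eq:trans}, $\|\partial^\alpha\nk w\|^2_{B_c\cap\{x^d<r\}}\le Cr$. The Sobolev inequality in $x'$ now gives, for small $r$,
\[
\int_0^r\sup_{|x'|<c/2}|\nk w|^2\,dx^d\le Cr,\qquad\text{hence}\quad\|\nk w\|^2_{B_r}\le Cr^d .
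\]

\emph{Step 2}: Perturbation. After rescaling, suppose that $\|\nabla\psi\|_{L^\infty}\le t$ and that $v$ is a null solution in $B_1$ with $\|\nk v\|_{B_1}=1$. Let $H=\{x^d>t\}$. The translate $v_{2t}$ vanishes in $B_c\setminus H$. Let $w$ solve $\cL w=0$ in $B_c\cap H$ with the boundary values of $v_{2t}$, and put $w=0$ in $B_c\setminus H$. In $B_c\cap H\subset D$, the field $w-v$ minimizes the energy for its boundary values. Therefore \eqref{eq:trans} gives
\[
\|\nk(w-v)\|^2_{B_c}\le\|\nk(v_{2t}-v)\|^2_{B_c}\le Ct .
\]
Step 1, applied at $te_d$, shows that $\|\nk v\|^2_{B_\theta}\le C\theta^d+Ct$ for $t\le\theta\le c/8$. Choose $\theta$, and then $t$, so that this is at most $\theta^{d-1/2}$. A $C^1$ boundary satisfies the flatness condition at every point and at all sufficiently small scales, so the estimate can be iterated.
\end{proof}

\begin{lemma}\label{lem:force}
Let $u$ be a solution with force $F$ in $B_R(x_0)$, $R\le R_0$. Put $r_n=2^{-n}R$ and $J_n=\|\nk u\|_{B_{r_n}(x_0)}$. Then
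\begin{equation}\label{eq:Ja}
J_n\le C2^{-n/2}\big(J_0+R\|F\|_{B_R(x_0)}\big).
\end{equation}
If $d\ge3$ and Lemma \ref{lem:decay} applies with $\gamma\in\{d-\frac12,d\}$, then
\begin{equation}\label{eq:Jb}
J_n\le C2^{-n\gamma/2}J_0+r_nF_n,\qquad\text{where}\quad\sum_nF_n^2\le C\|F\|^2_{B_R(x_0)} .
\end{equation}
\end{lemma}

\begin{proof}
Take $x_0=0$, and let $v_n\in H^1_0(B_{r_n}\cap D)$ solve $-\cL v_n=F$. The inequality $\||x|^{-1/2}v\|\le Cr^{1/2}\|\nabla v\|$ on $H^1_0(B_r)$ gives
\[
\|\nk v_n\|\le Cr_nt_n,\qquad t_n:=\|(|x|/r_n)^{1/2}F\|_{B_{r_n}},\qquad\sum_nt_n^2\le2\|F\|^2_{B_R}.
\]
Now $u-v_0$ is a null solution in $B_R$, and $v_m-v_{m+1}$ is one in $B_{r_{m+1}}$. Applying \eqref{eq:decay} to each of them, we find
\[
J_n\le C2^{-n\gamma/2}J_0+C\sum_{m\le n}2^{-(n-m)\gamma/2}r_mt_m .
\]
For $\gamma=1$ this implies \eqref{eq:Ja}. For $\gamma>2$, the sum is $r_n$ times the convolution of $(t_m)$ with a summable sequence, which gives \eqref{eq:Jb}.
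\end{proof}

\subsection{Estimates near the holes}
Put $|y|_\eta=\max(|y|,\eta)$. We define two periodic weights by their values on $Y$:
\begin{equation}\label{eq:weights}
\omega(y)=\begin{cases}\beta|y|_\eta^{2-d},&d\ge3,\\ \beta\log(2/|y|_\eta),&d=2,\end{cases}
\qquad\varpi(y)=\beta|y|_\eta^{1-d}.
\end{equation}
They satisfy $\|\omega\|_Y\asymp\rho$, $\|\varpi\|_Y\le C\sqrt\beta$ and $\omega\le C\min(1,\varpi)$. On any fixed multiple of $B_\eta$, the weight $\omega$ is bounded below by a positive constant. Set $\omega^\eps=\omega(\cdot/\eps)$ and $\varpi^\eps=\eps^{-1}\varpi(\cdot/\eps)$.

Let $\cI$ be the set of $j$ with $B_{d\eps}(x_j)\subset D$, and let $\cJ$ be the set of the other $j$ for which $Q_j$ meets $D$. Put $B^*_j=B_{2d\eps}(x_j)$. For $j\in\cJ$, a fixed fraction of $B_j^*$ lies outside $D$, so
\begin{equation}\label{eq:bdP}
\|\phi\|_{B^*_j}\le C\eps\|\nabla\phi\|_{B^*_j}\qquad\text{for }j\in\cJ,\ \phi\in H^1_0(D).
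\end{equation}
For $u\in H^1_0(D)$ with $F=-\cL u\in L^2(D)$, define
\[
[u]=s^{-1}\|\nk u\|+\|F\|,\qquad \cE_j=\|\omega^\eps\nk u\|_{Q_j},\qquad \bar E=E_0+\iota\,sa .
\]

\begin{proposition}\label{prop:conc}
For such $u$, with $\xi_j$ as in \eqref{eq:check}, and for all $\phi\in H^1_0(D)$,
\begin{gather}
\sum_{\cI}\cE_j^2\le CE_1^2[u]^2,\qquad\sum_{\cJ}\cE_j^2\le C(E_1^2+\iota\,sa)[u]^2,\label{eq:c1}\\
\sigma^{-2}\eps^d\Big(\sum_{\cI}|\xi_j-\langle u\rangle_{Q_j}|^2+\sum_{\cJ}|\xi_j|^2\Big)\le C\bar E[u]^2,\label{eq:c2}\\
\sum_{\cI}\|\phi\|_{Q_j}\|\nabla^2u\|_{Q_j}\le C[u]\big(s\|\nabla\phi\|+\|\phi\|\big).\label{eq:c3}
\end{gather}
\end{proposition}

\begin{proof}
Let $X_j=\|\nk u\|_{B_j^*}+\eps\|F\|_{B_j^*}$. Cover $\partial D$ by balls of radius comparable to $s$ with bounded overlap, and apply \eqref{eq:trans} with $h=C\eps$. This proves the second of the bounds
\begin{equation}\label{eq:X}
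\sum_jX_j^2\le Cs^2[u]^2,\qquad\sum_{\cJ}X_j^2\le C\eps s[u]^2;
\end{equation}
the first follows from $\eps\le s$. We use Lemma \ref{lem:force} at $x_j$, with $R=d\eps$ unless stated otherwise. Sums over $n$ are restricted to $r_n\ge a$.

\smallskip
\emph{Step 1}: Proof of \eqref{eq:c1}. If $d=2$, then \eqref{eq:Ja} gives $\cE_j^2\le C\beta^2\sum(n+1)^2J_n^2\le C\rho^2X_j^2$. If $d\ge3$, then $\cE_j^2\le C\beta^2\sum4^{n(d-2)}J_n^2$ and $\beta2^{n(d-2)}r_n\le Ca$. Summing the geometric series with $\gamma=d$, $d-\frac12$ and $1$ respectively, we get
\[
\cE_j^2\le C\begin{cases}
\rho^2X_j^2+a^2\|F\|^2_{B_j^*},&j\in\cI,\\
\eta\rho X_j^2+a^2\|F\|^2_{B_j^*},&j\in\cJ,\ \iota=0,\\
\eta X_j^2,&j\in\cJ,\ \iota=1.
\end{cases}
\]
In the second line, the series gives $\eta^2$ for $d=3$ and $\eta^{d-1/2}$ for $d\ge4$, and both are at most $\eta\rho$. Now use \eqref{eq:X} and $as\rho\le E_1^2$.

\smallskip
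\emph{Step 2}: Proof of \eqref{eq:c2}. For $a\le R\le d\eps$, the Poincar\'e inequality gives
\[
|\xi_j-\langle u\rangle_{B_R(x_j)}|\le C\sum r_n^{1-d/2}J_n .
\]
If $d=2$, this is at most $CX_j$. If $d\ge3$ and \eqref{eq:Jb} is available, we use the Cauchy--Schwarz inequality and $a^{d-2}\sum r_n^{4-d}\le C\sigma^2\rho^2$ to obtain
\begin{equation}\label{eq:avg}
a^{d-2}|\xi_j-\langle u\rangle_{B_R(x_j)}|^2\le C(a/R)^{d-2}\|\nk u\|^2_{B_R(x_j)}+C\sigma^2\rho^2\|F\|^2_{B_j^*}.
\end{equation}
For $R=d\eps$, the average over $B_R(x_j)$ is within $C\eps^{1-d/2}X_j$ of $\langle u\rangle_{Q_j}$, and also of $0$ if $j\in\cJ$. Since $\sigma^{-2}\eps^d=\beta\eps^{d-2}$, the term of index $j$ in \eqref{eq:c2} is at most $C\beta X_j^2+C\sigma^2\rho^2\|F\|^2_{B_j^*}$. These bounds add up to $CE_0[u]^2$.

The case left is $d\ge3$, $\iota=1$, $j\in\cJ$. Take $R=\max(a,\dist(x_j,\R^d\setminus D))$. Then \eqref{eq:avg} holds, because either $R=a$ or $B_R(x_j)\subset D$. As in \eqref{eq:bdP}, and then by \eqref{eq:Ja},
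\[
R^{d-2}|\langle u\rangle_{B_R(x_j)}|^2\le C\|\nk u\|^2_{B_{2R}(x_j)}\le C(R/\eps)X_j^2 .
\]
Since $(a/R)^{d-2}R/\eps\le\eta$, we get $a^{d-2}|\xi_j|^2\le C\eta X_j^2+C\sigma^2\rho^2\|F\|^2_{B_j^*}$. The claim follows from \eqref{eq:X}.

\smallskip
\emph{Step 3}: Proof of \eqref{eq:c3}. Put $\delta_s=\min(\delta,s)$. Lemma \ref{lem:int} and a Whitney covering give $\|\delta_s\nabla^2u\|_D\le Cs[u]$. Hardy's inequality gives $\|\phi/\delta_s\|_D\le C\|\nabla\phi\|+s^{-1}\|\phi\|$. On each $Q_j$, $j\in\cI$, the values of $\delta_s$ are comparable, so the Cauchy--Schwarz inequality applies.
\end{proof}

\section{Asymptotic analysis for the cell problem}\label{sec:cell}

Following \cite{J}, we represent $W$ through the periodic fundamental solution. Since $T$ is rough, the boundary density is replaced by a distribution supported in the hole.

Put $\vartheta=\kappa/(1+\kappa)\in[0,1)$. Let $\Gamma^0$ be the standard fundamental solution of $-\Delta$. That of $-\cL$ is the Kelvin matrix
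\begin{equation}\label{eq:kelvin}
\Gamma(y)=\Big(1-\frac\vartheta2\Big)\Gamma^0(y)I+\frac{\vartheta}{2|\mathbb S^{d-1}|}\frac{y\otimes y}{|y|^d}.
\end{equation}
Let $G^0$ and $G$ be the periodic solutions with mean zero of $-\Delta G^0=\delta_0-1$ and $-\cL G=(\delta_0-1)I$. The inverse symbol of $-\cL$ is $|\zeta|^{-2}(I-\vartheta\,\zeta\otimes\zeta/|\zeta|^2)$. Hence $G$ is affine in $\vartheta$, and $G-\Gamma$ is smooth on $Y$ with bounds independent of $\kappa$. Moreover,
\begin{equation}\label{eq:divG}
\dv(G\xi)=(1-\vartheta)\,\xi\cdot\nabla G^0,\qquad\dv(\Gamma\xi)=(1-\vartheta)\,\xi\cdot\nabla\Gamma^0,\qquad\sqrt\kappa(1+\sqrt\kappa)(1-\vartheta)\le2 .
\end{equation}
Write $N=W-I$, $N_k=Ne_k$ and $P_k=-\kappa\dv N_k$. Let $p_k$ be the mean of $P_k$ over $Y\setminus B_{4\eta}$.

\begin{lemma}\label{lem:cell}
We have $cI\le M\le CI$ and
\begin{gather}
|A-\beta M|\le C\beta^2,\label{eq:AM}\\
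\|\nk W\|_{B_{8\eta}}+\eta^{-1}\|W\|_{B_{8\eta}}\le C\beta\eta^{1-d/2},\label{eq:near}\\
\|N\|_Y\asymp\rho,\qquad\|\nk N\|_Y\le C\sqrt\beta,\qquad|p_k|\le C\rho\sqrt{\kappa\beta}.\label{eq:Nnorm}
\end{gather}
For $y\in Y\setminus B_{4\eta}$ and $n\le2$,
\begin{gather}
|\nabla^n(N+GA)|\le C\beta\eta|y|^{1-d-n},\qquad|\nabla(P_k-\vartheta Ae_k\cdot\nabla G^0)|\le C\beta\eta|y|^{-1-d},\label{eq:exp}\\
|N|\le C\omega,\qquad|\nk N|+|P_k-p_k|\le C\varpi .\label{eq:far}
\end{gather}
\end{lemma}

\begin{proof}
Fix a unit vector $\xi$. Lemma \ref{lem:cap}(3) gives $A\ge c\beta I$. The field $\psi$ of Lemma \ref{lem:cap}(2), with radii $\eta$ and $\frac12$, is divergence free and compactly supported, so its integral vanishes. The competitor $\xi-\psi$ gives $A\le C\beta I$, that is, $\|\nk N\|_Y\le C\sqrt\beta$. In the same way $M\le CI$.

\smallskip
\emph{Step 1}: The reaction force. By \eqref{eq:cell}, the distribution $\nu=A\xi+\cL(W\xi)$ annihilates $\cV$. It is therefore supported in $\eta T$. Its total mass is $A\xi$, and $N\xi=-G*\nu$. Put
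\[
m=\beta+\eta^{d/2-1}\|\nk W\xi\|_{B_{2\eta}} .
\]
For a smooth field $\varphi$, Lemma \ref{lem:trunc} provides $z\in H^1_0(B_{2\eta})$ with $z=\varphi-\langle\varphi\rangle_{B_\eta}$ on $B_\eta$ and $\|\nk z\|\le C\eta^{d/2}\sup_{B_{2\eta}}|\nk\varphi|$. Since $\langle\nu,z\rangle=\int A\xi\cdot z-\langle\nk W\xi,\nk z\rangle$, we get
\begin{equation}\label{eq:dipole}
|\langle\nu,\varphi\rangle-A\xi\cdot\varphi(0)|\le Cm\eta\sup_{B_{2\eta}}|\nk\varphi| .
\end{equation}
Let $y\in Y\setminus B_{4\eta}$. Apply \eqref{eq:dipole} to the columns of $G(y-\cdot)$ and to their derivatives, using \eqref{eq:divG}. This gives the first bound in \eqref{eq:exp}, for $N\xi$ and with $m$ in place of $\beta$. Next,
\[
\dv(N\xi)(y)=-(1-\vartheta)\langle\nu,(\nabla G^0)(y-\cdot)\rangle .
\]
The fields $(\partial_l\nabla G^0)(y-\cdot)$ are divergence free in $B_{2\eta}$, and $\kappa(1-\vartheta)=\vartheta$. So \eqref{eq:dipole} gives the second bound in \eqref{eq:exp}, again with $m$ in place of $\beta$. Together with \eqref{eq:divG}, it also gives
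\begin{equation}\label{eq:pre}
|\nk W\xi(y)|\le C\big(\beta|y|^{1-d}+m\eta|y|^{-d}\big).
\end{equation}

\emph{Step 2}: We prove \eqref{eq:near}, which implies $m\le C\beta$. By (A2) only the gradient has to be estimated. For $d\ge3$ the bound is $\|\nk N\|_Y\le C\sqrt\beta$.

Let $d=2$, let $r=\ell\eta$ with $\ell\ge8$, and put $X=\|\nk W\xi\|_{B_{2r}}$ and $X'=\|\nk W\xi\|_{B_{2r}\setminus B_r}$. By \eqref{eq:pre}, $X'\le C(\beta+X/\ell)$. Lemma \ref{lem:trunc} gives $z\in H^1_0(B_{2r})$ with $z=W\xi-\zeta$ on $B_r$ and $\|\nk z\|\le CX$. Here $\zeta=\langle W\xi\rangle_{B_r}$, and $|\zeta|\le C_\ell X$ by (A2). Testing \eqref{eq:cell} with $z+\zeta\in\cV$ yields
\[
X^2\le CX'X+C_\ell\beta X,\qquad\text{hence}\quad X\le CX/\ell+C_\ell\beta .
\]
A large fixed $\ell$ gives $X\le C\beta$.

\smallskip
\emph{Step 3}: Consequences. We now have \eqref{eq:exp} and the bounds on $N$ and $\nk N$ in \eqref{eq:far}. The bound on $P_k-p_k$ follows by integrating $|\nabla P_k|\le C\beta|y|^{-d}$. Since $\int_YP_k=0$, we have $|p_k|\le C\int_{B_{4\eta}}|P_k|\le C\eta^{d/2}\sqrt{\kappa\beta}$. From \eqref{eq:near} and \eqref{eq:far} we get $\|N\|_Y\le C\rho$. By \eqref{eq:kelvin}, $\Gamma\ge\frac12\Gamma^0I$ in $B_{1/2}$. Thus \eqref{eq:exp} gives $|N\xi|\ge c\omega$ for $\ell\eta\le|y|\le1/\ell$, with $\ell$ a large constant. It follows that
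\begin{equation}\label{eq:Nlow}
\|N\xi\|_Y\ge c\rho .
\end{equation}

\emph{Step 4}: Proof of \eqref{eq:AM}. If $d=2$, then in $B_{8\eta}\setminus B_{4\eta}$ we have
\[
W\xi=\xi-\frac{1-\vartheta/2}{2\pi\beta}A\xi+O(\beta).
\]
By \eqref{eq:near}, the mean of the left side over this annulus is $O(\beta)$. This is \eqref{eq:AM}.

Let $d\ge3$. For a unit vector $\zeta$, let $V$ be the minimizer, in the energy closure, of the problem \eqref{eq:M} for the set $\eta T$ and the value $\zeta$. The distribution $\nu'=-\cL V$ is supported in $\eta T$ and annihilates $\cV$. Its mass is $\beta M\zeta$, and $V=\Gamma*\nu'$. The proof of \eqref{eq:dipole} applies to $\nu'$ as well. Thus both $\langle\nu,\varphi\rangle$ and $\langle\nu',\varphi\rangle$ are bounded by $C\beta\sup_{B_{2\eta}}(|\varphi|+|\nk\varphi|)$.

Near the hole, $W\xi=\xi-\Gamma*\nu-\varphi$ with $\varphi=(G-\Gamma)*\nu$. By the last bound and \eqref{eq:divG}, $|\varphi|+|\nk\varphi|\le C\beta$ in $B_{2\eta}$. Since $\nu$ annihilates $V-\zeta$, we find
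\[
0=\langle\nu',W\xi\rangle=\beta M\zeta\cdot\xi-\langle\nu,V\rangle+O(\beta^2)=(\beta M-A)\xi\cdot\zeta+O(\beta^2).
\]
This proves \eqref{eq:AM}. Letting $\eta\to0$ gives $M\ge cI$.
\end{proof}

The next lemma splits $N_k$ into a solenoidal part and a part that is small when $\kappa$ is large.

\begin{lemma}\label{lem:flux}
There are periodic skew-symmetric matrix fields $S_k$ and periodic vector fields $Z_k$, smooth away from the holes, such that
\[
N_k^i=\partial_lS_k^{il}+Z_k^i,\qquad |S_k|+(1+\sqrt\kappa)|Z_k|\le C\omega\quad\text{in }Y\setminus B_{8\eta}.
\]
\end{lemma}

\begin{proof}
Let $\Psi=-G^0*N_k$, so that $\Delta\Psi=N_k$. Put $S_k^{il}=\partial_l\Psi^i-\partial_i\Psi^l$ and $Z_k=\nabla\dv\Psi=-\nabla G^0*\dv N_k$. The quantity to be estimated is at most $C|\nabla G^0|*(|N|+|\nk N|)$. By \eqref{eq:far}, the region outside $B_{4\eta}$ contributes at most $C|\nabla G^0|*\varpi\le C\omega$. By \eqref{eq:near}, $\int_{B_{4\eta}}(|N|+|\nk N|)\le C\beta\eta$. So this ball contributes at most $C\beta\eta|y|^{1-d}\le C\omega(y)$ when $|y|\ge8\eta$.
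\end{proof}

\section{A unified corrector and qualitative homogenization}\label{sec:qual}

\subsection{The corrector}
Put $K=\eps^{-2}A$. By \eqref{eq:AM},
\begin{equation}\label{eq:K}
|K-\sigma^{-2}M|\le C\beta\sigma^{-2}.
\end{equation}
We write $N_k^\eps=N_k(\cdot/\eps)$, $Z_k^\eps=Z_k(\cdot/\eps)$ and $P_k^\eps=\eps^{-1}P_k(\cdot/\eps)$.

\begin{proposition}\label{prop:corr}
Let $u\in H^1_0(D)$ with $F=-\cL u\in L^2(D)$, and put
\[
\cE=\|\omega^\eps\nk u\|+s\rho[u]+\rho\min\big(\sigma^{-1}\|u\|,\sqrt\kappa\,\|\nabla u\|\big).
\]
Then $\|\nabla(\cR^\eps(F+Ku)-W^\eps\check u)\|\le C\cE$.
\end{proposition}

\begin{proof}
\emph{Step 1}: We make $u$ constant near the holes. Apply Lemma \ref{lem:trunc} at each $x_j$ with radius $La$, and subtract from $u$ the resulting fields $z_j$. They are supported in $B_{L^2a}(x_j)\subset Q_j$. We obtain $\hat u\in H^1_0(D)$, equal to a constant $\hat\xi_j$ on $B_{La}(x_j)$, where $\hat\xi_j=0$ unless this ball lies in $D$. Hence $W^\eps\hat u\in H^1_0(D^\eps)$. Moreover $\|\nabla\hat u\|\le C\|\nabla u\|$ and
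\begin{equation}\label{eq:hat}
\|\nk(\hat u-u)\|_{Q_j}+a^{-1}\|\hat u-u\|_{Q_j}+\|\omega^\eps\nabla\hat u\|_{Q_j}+a^{d/2-1}|\hat\xi_j-\xi_j|\le C\cE_j .
\end{equation}
Let $\Pi=\varpi^\eps+|\nk N^\eps|+\eps^{-1}|N^\eps|$. By Lemma \ref{lem:cell}, $\Pi\le C\varpi^\eps$ in $Q_j\setminus B_{4a}(x_j)$, and $\|\Pi\|_{Q_j}\le C\eps^{d/2}/\sigma\le Ca^{d/2-1}$. Applying \eqref{eq:hardy2} to $\hat u-\hat\xi_j$ and to $\check u-\xi_j$, we get
\begin{equation}\label{eq:Pi}
\|\Pi(\hat u-\xi_j)\|_{Q_j}+\|\Pi(\check u-\xi_j)\|_{Q_j}\le C\cE_j .
\end{equation}
For the second term we used $\|\nabla(\check u-u)\|_{Q_j}\le C\cE_j$, which follows from the Poincar\'e inequality.

\smallskip
\emph{Step 2}: We correct the divergence. Put
\[
g=(N_k^\eps-Z_k^\eps)\cdot\nabla\hat u^k,\qquad h^l=\eps S_k^{il}(\cdot/\eps)\,\partial_i\hat u^k .
\]
Both vanish outside $D$ and in the balls $B_{La}(x_j)$. By skew-symmetry, $\dv h=g$ in $\R^d$. By \eqref{eq:far} and Lemma \ref{lem:flux}, $\|g\|_{Q_j}+\eps^{-1}\|h\|_{Q_j}\le C\cE_j$. Lemma \ref{lem:bog}(2) gives $b_0\in H^1_0(D)$ with $\dv b_0=g$ and $\|\nabla b_0\|+\eps^{-1}\|b_0\|\le C\cE$.

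Apply Lemma \ref{lem:trunc} to $b_0$ at $x_j$ with radius $a$. Since $g=0$ in $B_{La}(x_j)$, we obtain a divergence free $z_j'$ such that $b_0-z_j'$ equals a constant $\zeta_j$ on $B_a(x_j)$. If $\zeta_j=0$, put $\psi_j=0$. Otherwise $\zeta_j=\langle b_0\rangle_{B_a(x_j)}$ and $R_j=\min(\eps/2,\delta(x_j))\ge2a$. We then let $\psi_j$ be the field of Lemma \ref{lem:cap}(2) with center $x_j$, radii $a,R_j$ and value $\zeta_j$. By that lemma,
\[
\|\nabla\psi_j\|\le C\big(\|\nabla b_0\|_{B_{R_j}(x_j)}+R_j^{-1}\|b_0\|_{B_{R_j}(x_j)}\big)\le C\big(\|\nabla b_0\|_{B_j^*}+\eps^{-1}\|b_0\|_{B_j^*}\big).
\]
If $R_j<\eps/2$, the last step uses that $b_0$ vanishes on a fixed fraction of $B_{2R_j}(x_j)$. The field $b=b_0-\sum_j(z_j'+\psi_j)$ vanishes in every $B_a(x_j)$. Thus
\begin{equation}\label{eq:b}
b\in H^1_0(D^\eps),\qquad\dv b=g,\qquad\|\nabla b\|+\eps^{-1}\|b\|\le C\cE .
\end{equation}
Define $U=W^\eps\hat u-b\in H^1_0(D^\eps)$. Since $\dv U=\dv\hat u+\hat u^k\dv N_k^\eps+Z_k^\eps\cdot\nabla\hat u^k$, we have
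\begin{equation}\label{eq:U}
\nk U=\nk u+\Phi+\Theta-(\nabla b,0),\qquad\Phi=\hat u^k\nk N_k^\eps,\qquad\|\Theta\|_{Q_j}\le C\cE_j .
\end{equation}
Here $\Theta=\nk(\hat u-u)+(N_k^\eps\otimes\nabla\hat u^k,\ \sqrt\kappa\,Z_k^\eps\cdot\nabla\hat u^k)$.

\smallskip
\emph{Step 3}: The residual. Let $\Sigma_k$ be the periodic field equal to $\nabla N_k-(P_k-p_k)I$ in $Y\setminus B_{4\eta}$ and to $0$ in $B_{4\eta}$. Put $\Sigma_k^\eps=\eps^{-1}\Sigma_k(\cdot/\eps)$. By Lemma \ref{lem:cell} and the choice of $p_k$,
\begin{equation}\label{eq:Sigma}
|\Sigma_k|\le C\varpi,\qquad\Big|\int_Y\Sigma_k\Big|=\Big|\int_{B_{4\eta}}\nabla N_k\Big|\le C\rho\sqrt\beta .
\end{equation}
Away from the holes, $-\cL N_k^\eps=Ke_k$. Test this equation with $\hat u^k\phi$, where $\phi\in C_c^\infty(D^\eps)$, and sum over $k$:
\begin{equation}\label{eq:key}
\langle\Phi,\nk\phi\rangle=\langle K\hat u,\phi\rangle-\cC(\phi)+\frac{p_k}\eps\int\nabla\hat u^k\cdot\phi,\qquad\cC(\phi):=\int(\Sigma_k^\eps\nabla\hat u^k)\cdot\phi .
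\end{equation}
By density this holds for all $\phi\in H^1_0(D^\eps)$. We claim that
\begin{equation}\label{eq:C}
|\cC(\phi)|\le C\cE\|\nabla\phi\| .
\end{equation}
For $j\in\cJ$, the integral over $Q_j$ is at most $C\cE_j\|\nabla\phi\|_{B_j^*}$, by \eqref{eq:hardy1} and \eqref{eq:bdP}. For $j\in\cI$, the same bound holds with $\phi$ replaced by $\phi-\langle\phi\rangle_{Q_j}$. To handle the mean value, write
\[
\nabla\hat u=(\nabla u-\langle\nabla u\rangle_{Q_j})+\langle\nabla u\rangle_{Q_j}+\nabla(\hat u-u).
\]
By \eqref{eq:hardy1} and $\|\omega^\eps\|_{Q_j}\le C\rho\eps^{d/2}$,
\begin{equation}\label{eq:osc}
\int_{Q_j}\varpi^\eps|\nabla u-\langle\nabla u\rangle_{Q_j}|\le C\rho\eps^{d/2}\|\nabla^2u\|_{Q_j}.
\end{equation}
Using \eqref{eq:Sigma} and \eqref{eq:hat} for the other two terms, we obtain
\[
|\langle\phi\rangle_{Q_j}|\Big|\int_{Q_j}\Sigma_k^\eps\nabla\hat u^k\Big|\le C\|\phi\|_{Q_j}\Big(\rho\|\nabla^2u\|_{Q_j}+\frac\rho\sigma\|\nabla u\|_{Q_j}+\frac{\cE_j}\sigma\Big).
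\]
Summation, with \eqref{eq:c3} and \eqref{eq:poinc}, proves \eqref{eq:C}.

By \eqref{eq:Nnorm}, $|p_k|/\eps\le C\sqrt\kappa\rho/\sigma$. So the last term in the identity \eqref{eq:key} is at most $C\rho\sqrt\kappa\|\nabla u\|\|\nabla\phi\|$. After an integration by parts, it is also at most $C\rho\sigma^{-1}\|\hat u\|\|\nk\phi\|$. Finally, $\|\hat u-u\|\le Ca\cE$ and $a\le\sigma$. Altogether,
\[
|\langle\Phi,\nk\phi\rangle-\langle Ku,\phi\rangle|\le C\cE\|\nk\phi\| .
\]
In view of \eqref{eq:b} and \eqref{eq:U}, this says that $|\langle\nk U,\nk\phi\rangle-\langle F+Ku,\phi\rangle|\le C\cE\|\nk\phi\|$. Hence
\begin{equation}\label{eq:energy}
\|\nk(\cR^\eps(F+Ku)-U)\|\le C\cE .
\end{equation}
By \eqref{eq:far}, \eqref{eq:hat} and \eqref{eq:Pi}, $\|\nabla(W^\eps(\hat u-\check u))\|\le C\cE$. Together with \eqref{eq:b}, this completes the proof.
\end{proof}

We now apply this to the solution $u$ of \eqref{eq:eff}, with $\|f\|=1$. The energy estimate gives
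\begin{equation}\label{eq:ubound}
\|u\|\le Cs^2,\qquad[u]\le C .
\end{equation}
By \eqref{eq:K}, $\|F+Ku-f\|\le C\beta$. So $u^\eps$ and $\cR^\eps(F+Ku)$ differ by at most $Cs\beta$ in the energy norm. From \eqref{eq:c1} and \eqref{eq:rel} we conclude that
\begin{equation}\label{eq:first}
\cE+\|\nk(u^\eps-U)\|+\|\nabla(u^\eps-W^\eps\check u)\|\le C(E_1+\iota\sqrt{sa})\le C\bar E^{1/2}.
\end{equation}
This contains the upper bound in \eqref{eq:H1}. Put $\cF_j=\sigma^{-1}\eps^{d/2}|\xi_j|$. By \eqref{eq:c2},
\begin{equation}\label{eq:F}
\sum_j\cF_j^2\le C\big(s^4\sigma^{-2}+\bar E\big),\qquad\sum_{\cJ}\cF_j^2\le C\bar E .
\end{equation}
By \eqref{eq:Nnorm} and \eqref{eq:Pi}, $\|N^\eps\hat u\|_{Q_j}\le C\sigma\rho\cF_j+C\eps\cE_j$. Since $U-u=(\hat u-u)+N^\eps\hat u-b$ and $\sigma\rho\le C\eps$, it follows that
\begin{equation}\label{eq:Uu}
\|U-u\|\le C\big(s^2\rho+\eps\bar E^{1/2}\big).
\end{equation}

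\subsection{Proof of Theorem \ref{thm:qual}}
By \eqref{eq:poinc}, \eqref{eq:first} and \eqref{eq:Uu}, $\|u^\eps-u\|\le Cs\bar E^{1/2}\|f\|$. Also $\bar E/s^2\le\rho+\rho^2/\beta+\eta\to0$. Hence $\|u^\eps-u\|=o(s^2)$, and it suffices to pass to the limit in \eqref{eq:eff}.

If $\sigma_0>0$, then $\|\nk u\|$ and $\|\nk u^\eps\|$ are bounded. When $\kappa_0=\infty$, weak limits are divergence free and we use divergence free test fields. Every weak limit of $u$ then solves the limit problem, whose solution is unique. This proves (1).

If $\sigma_0=0$, then $v_\sigma=\sigma^{-2}u$ satisfies
\begin{equation}\label{eq:vs}
\sigma^2\langle\nabla v_\sigma,\nabla\phi\rangle+\kappa\sigma^2\langle\dv v_\sigma,\dv\phi\rangle+\langle Mv_\sigma,\phi\rangle=\langle f,\phi\rangle,\qquad\phi\in H^1_0(D).
\end{equation}
The choice $\phi=v_\sigma$ bounds the three terms on the left. A weak $L^2$ limit $v$ therefore lies in $H_0(\dv;D)$ if $\tau>0$, and is also divergence free if $\tau=\infty$. Pass to the limit with $\phi\in C^\infty_c(D)$, taken divergence free if $\tau=\infty$. These fields are dense in the respective spaces \cite[Chapter I]{GR}. So $v$ is the unique solution of the problem in (2). Lower semicontinuity in \eqref{eq:vs}, with $\phi=v_\sigma$, gives
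\[
\limsup\langle Mv_\sigma,v_\sigma\rangle\le\langle f,v\rangle-\tau\|\dv v\|^2=\langle M_0v,v\rangle,
\]
where the term with $\tau$ is omitted if $\tau\in\{0,\infty\}$. Thus the convergence is strong. \qed

\section{Error estimates and their optimality}\label{sec:rate}

\subsection{The upper bound in $L^2$}
Let $\|f\|=1$, and keep the notation of section \ref{sec:qual}. The map $f\mapsto u^\eps-u$ is self-adjoint on $L^2(D)$. It is therefore enough to prove $|\langle f,u^\eps-u\rangle|\le C\bar E$. Put $w=U-u$. From
\[
\langle f,u^\eps\rangle=2\langle f,U\rangle-\|\nk U\|^2+\|\nk(u^\eps-U)\|^2
\]
and \eqref{eq:eff}, we obtain
\begin{equation}\label{eq:id}
\langle f,u^\eps-u\rangle=\sigma^{-2}\langle Mu,u\rangle-\|\nk w\|^2+2\sigma^{-2}\langle Mu,w\rangle+\|\nk(u^\eps-U)\|^2 .
\end{equation}
Note that
\begin{equation}\label{eq:small}
\eps s^2\sigma^{-2}\le s\sqrt\beta\le\bar E^{1/2}.
\end{equation}
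By \eqref{eq:ubound}, \eqref{eq:first} and \eqref{eq:Uu}, the last two terms of \eqref{eq:id} are $O(\bar E)$. By \eqref{eq:K}, the first equals $\langle Ku,u\rangle+O(\bar E)$. We compare both $\langle Ku,u\rangle$ and $\|\nk w\|^2$ with
\[
\mathcal Q=\eps^d\sum_jK\xi_j\cdot\xi_j .
\]

\emph{Step 1}: $\langle Ku,u\rangle=\mathcal Q+O(\bar E)$. By \eqref{eq:bdP} and \eqref{eq:F}, the cells with $j\in\cJ$ contribute $O(\bar E)$ to each side. For $j\in\cI$ put $\bar u_j=\langle u\rangle_{Q_j}$. Then
\[
\Big|\eps^dK\xi_j\cdot\xi_j-\int_{Q_j}Ku\cdot u\Big|\le\frac C{\sigma^2}\Big(\eps^d|\bar u_j||\xi_j-\bar u_j|+\eps^d|\xi_j-\bar u_j|^2+\eps^2\|\nabla u\|^2_{Q_j}\Big).
\]
The last two terms sum to $O(\bar E)$, by \eqref{eq:c2} and \eqref{eq:ubound}. An affine function has the same average on $B_a(x_j)$ and on $Q_j$. So \eqref{eq:mean} and \eqref{eq:osc} give
\[
|\xi_j-\bar u_j|\le C\sigma^2\eps^{-d}\int_{Q_j}\varpi^\eps|\nabla u-\langle\nabla u\rangle_{Q_j}|\le C\sigma^2\rho\eps^{-d/2}\|\nabla^2u\|_{Q_j}.
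\]
The first term is thus at most $C\rho\|u\|_{Q_j}\|\nabla^2u\|_{Q_j}$. Its sum is $O(s^2\rho)$ by \eqref{eq:c3}.

\smallskip
\emph{Step 2}: $\|\nk w\|^2=\mathcal Q+O(\bar E)$. Treating $\cI$ and $\cJ$ separately, we get from \eqref{eq:c1}, \eqref{eq:F} and $a/\sigma\le\rho$ that
\begin{equation}\label{eq:FE}
\sum_j\cF_j\cE_j\le Cs^2\sigma^{-1}E_1+C\bar E\le C\bar E .
\end{equation}
By the definition of $A$, $\|\xi_j^k\nk N_k^\eps\|^2_{Q_j}=\eps^dK\xi_j\cdot\xi_j\le C\cF_j^2$. By \eqref{eq:Pi} and \eqref{eq:U}, both $\Phi$ and $\Phi+\Theta$ are within $C\cE_j$ of $\xi_j^k\nk N_k^\eps$ in $L^2(Q_j)$. Hence
\[
\|\nk w\|^2=\mathcal Q-2\langle\Phi,(\nabla b,0)\rangle+O(\bar E).
\]
Take $\phi=b$ in \eqref{eq:key}, and use $\dv b=g$. This gives
\[
\langle\Phi,(\nabla b,0)\rangle=\int\hat u^k\Big(P_k^\eps-\frac{p_k}\eps\Big)g+\langle K\hat u,b\rangle-\cC(b).
\]
On the support of $g$ we have $|P_k^\eps-p_k/\eps|\le C\varpi^\eps$. By \eqref{eq:Pi} and \eqref{eq:FE}, the integral is at most $C\sum_j(\cF_j+\cE_j)\cE_j\le C\bar E$. The second term is at most $C\sigma^{-2}(s^2+a\cE)\eps\cE\le C\bar E$, by \eqref{eq:small}. The third is $O(\cE^2)$ by \eqref{eq:b} and \eqref{eq:C}. This proves the upper bound in \eqref{eq:L2}.

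\subsection{Replacing $\check u$ by $u$}
Let $d=2$, or let $d=3$ and $\partial D\in C^1$. Put $Y_j=\cE_j+a\|F\|_{Q_j}$, and let $v=u-\check u$ in $Q_j$. Lemma \ref{lem:force} with $R=a$ gives
\[
\|\nabla u\|^2_{B_r(x)}\le C(r/a)^{d-1}Y_j^2\qquad\text{for }x\in B_{6a}(x_j),\ r\le a .
\]
By Morrey's Dirichlet growth theorem, $|u-\xi_j|\le Ca^{1-d/2}Y_j$ in $B_{5a}(x_j)$. Hence $|v|\le Ca^{1-d/2}Y_j$, and the measure $|\nabla v|^2dx$ on $Q_j$ gives mass at most $C(r/a)^{d-1}Y_j^2$ to every ball of radius $r$.

If a measure $\mathfrak m$ satisfies $\mathfrak m(B_r(x))\le r^{d-1}$ for all balls, then $\int|\varphi|\,d\mathfrak m\le C\int|\nabla\varphi|$ for compactly supported $\varphi\in W^{1,1}$; see \cite{MZ}. We apply this to $|W^\eps|^2$ times a cut-off. By \eqref{eq:near},
\[
\|W^\eps\|_{B_{8a}(x_j)}+a\|\nabla W^\eps\|_{B_{8a}(x_j)}\le Ca^{d/2}.
\]
It follows that $\||W^\eps||\nabla v|\|_{Q_j}+\||\nabla W^\eps||v|\|_{Q_j}\le CY_j$. Summing over $j$ and using \eqref{eq:first}, we get the upper bound in \eqref{eq:H1} for $W^\eps u$.

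\subsection{The lower bound in $H^1$}
In all the lower bounds we choose a divergence free $u\in C^\infty_c(D)$ that does not depend on $\kappa$. We then define $f=-\Delta u+\sigma^{-2}Mu$, so that $u$ solves \eqref{eq:eff}.

\begin{lemma}\label{lem:low}
There is a constant $\ell\ge5$ with the following property. Suppose that $\ell a\le r\le\eps/\ell$, and that $u=(x^2-t)e_1$ in $B_{2r}(x_j)\subset D$, where $x^2$ is the second coordinate and $t\in\R$. Then
\[
\|\nabla(u^\eps-W^\eps u)\|_{B_{2r}(x_j)\setminus B_r(x_j)}\ge c\beta\eps^{d-2}r^{2-d/2}.
\]
\end{lemma}

\begin{proof}
Take $x_j=0$. Write $\curl v=\partial_1v^2-\partial_2v^1$ and $v=u^\eps-W^\eps u$. In the annulus, $-\Delta\curl u^\eps=\sigma^{-2}\curl(Mu)$ and
\[
\Delta(W^\eps u)=(x^2-t)\nabla P_1^\eps-Ku+2\partial_2N_1^\eps .
\]
Therefore
\[
-\Delta\curl v=2\partial_2\curl N_1^\eps-\partial_1P_1^\eps+\curl\big((\sigma^{-2}M-K)u\big).
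\]
Put $q=\eps^{d-2}Ae_1$, so that $q^1\ge c\beta\eps^{d-2}$. We use \eqref{eq:exp}, \eqref{eq:K} and $\curl(\Gamma q)=\curl(\Gamma^0q)$. The right side becomes
\[
\big[q^1(2\partial_2\partial_2-\vartheta\partial_1\partial_1)-(2+\vartheta)q^2\partial_1\partial_2\big]\Gamma^0+O\Big(\beta\eps^{d-2}r^{-d}\big(a/r+(r/\eps)^d\big)\Big).
\]
On the positive $x^2$-axis the main term equals $q^1(2d-2+\vartheta)|\mathbb S^{d-1}|^{-1}|x|^{-d}$. So for large $\ell$ we have $-\Delta\curl v\ge c\beta\eps^{d-2}r^{-d}$ in a ball of radius $cr$ about $\frac32re_2$. Test this inequality with a nonnegative cut-off function for that ball, and move the Laplacian onto the cut-off. The result is $c\beta\eps^{d-2}\le Cr^{d/2-2}\|\nabla v\|_{B_{2r}\setminus B_r}$.
\end{proof}

Since $\check u=u$ in these annuli, the lemma applies to both correctors. Fix a divergence free $u_*\in C^\infty_c(B_2)$ equal to $x^2e_1$ in $B_1$; it is obtained by cutting off a stream function. Fix $R_1\in(0,1]$ and a lattice point $\bar x$ with $B_{2R_1}(\bar x)\subset D$. For $R\le R_1s$, put $u=Ru_*((x-\bar x)/R)$. Then $\|f\|\le CR^{d/2-1}$.

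First let $R=R_1s$. Since $\eps/s=\max(\eps,\sqrt\beta)$ is small, $B_R(\bar x)$ contains at least $c(R/\eps)^d$ cells. In each of them we sum the squares in Lemma \ref{lem:low} over dyadic $r$. By \eqref{eq:rel}, the sum is at least $c\eps^d\rho^2$. The error is thus at least $c\rho R^{d/2}\ge cs\rho\|f\|$.

For $d\ge3$, take next $R=2\ell a$ and $r=\ell a$. The error is at least $ca^{d/2}\ge ca\|f\|$. For $d=2$ we have $a\le s\rho$. This proves the lower bound in \eqref{eq:H1}.

\subsection{The lower bound in $L^2$}
Fix a divergence free $u\in C^\infty_c(D)$ equal to $e_1$ in a ball $B'$. Then $\|f\|\le Cs^{-2}$, and $\cE\le C\rho/s$ in Proposition \ref{prop:corr}. With \eqref{eq:K} and \eqref{eq:poinc}, this gives $\|\nabla(u^\eps-W^\eps\check u)\|\le C\rho/s$. In a cell $Q_j\subset B'$ we have $W^\eps\check u-u=N_1^\eps$, which has mean zero. Hence
\[
\|u^\eps-u\|_{Q_j}\ge\|N_1^\eps\|_{Q_j}-C\eps\|\nabla(u^\eps-W^\eps\check u)\|_{Q_j}.
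\]
By \eqref{eq:Nlow}, we get $\|u^\eps-u\|\ge c\rho-C\rho\eps/s\ge cs^2\rho\|f\|$.

For $d\le3$ we have $\sigma^2\rho^2\le s^2\rho$, and the proof is complete. Let $d\ge4$, and put $\Lambda=\rho/\beta$, which tends to $\infty$ as $\eta\to0$. Fix $j\in\cI$, and let $u$ be the field \eqref{eq:plug} with center $x_j$ and value $e_1$. For $d\ge5$ we use an ordinary cut-off between the radii $a$ and $2a$. For $d=4$ we use the logarithmic cut-off between $a$ and $\eps/2$, so that $|\nabla^2u|\le C|x-x_j|^{-2}|\log\eta|^{-1}$. In both cases,
\[
\|\nabla^2u\|^2+\eps^{-4}\|u\|^2+\|f\|^2\le C\eps^{d-4}\Lambda^{-2},\qquad\sigma^{-2}\langle Mu,u\rangle\le Ca^{d-2}\Lambda^{-2}.
\]
The field $v=u-u^\eps$ equals $e_1$ on the hole $x_j+aT$, in the $H^1$ sense. By \eqref{eq:M} and the equations for $u$ and $u^\eps$,
\[
ca^{d-2}\le\|\nk v\|^2=\langle-\Delta u-\sigma^{-2}Mu,v\rangle+\sigma^{-2}\langle Mu,u\rangle .
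\]
For small $\eta$ the last term is absorbed. We obtain $\|v\|/\|f\|\ge ca^{d-2}\eps^{4-d}\Lambda^2=c\sigma^2\rho^2$, which completes the lower bound in \eqref{eq:L2}.

\subsection{The incompressible case}\label{sec:infty}
Fix $\eps$ and $\eta$, and let $\kappa\to\infty$. Each of $u^\eps$, $u$ and $W\xi$ minimizes a coercive quadratic functional plus the penalty $\kappa\|\dv v\|^2$, over a closed affine space that contains a divergence free element. Also $M(\kappa)\to M(\infty)$. Weak compactness and convergence of the minima show that these fields converge strongly in $H^1$ to their counterparts for $\kappa=\infty$. The same is true if $f$ varies and converges in $L^2$, as it does in the lower bounds.

By \eqref{eq:far}, $W$ and $\nabla W$ stay bounded outside $B_{4\eta}$, while $\check u$ is constant in each $B_{4a}(x_j)$. So $W^\eps\check u$ converges strongly in $H^1$, and all bounds pass to the limit. The upper bound for $W^\eps u$ passes by lower semicontinuity, and its lower bound involves only the region where $u=\check u$. Theorem \ref{thm:rate} is proved. \qed

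\subsection{Proof of Corollary \ref{cor:limit}}
For $\sigma\le1$, \eqref{eq:L2} and \eqref{eq:rel} give $\sigma^{-2}\|u^\eps-u\|\le C\rho\|f\|$. The field $\sigma^{-2}u$ minimizes
\[
\sigma^2\|\nk v\|^2+\|M^{1/2}(v-M^{-1}f)\|^2
\]
over $H^1_0(D)$. Put $t=\sigma\sqrt{1+\kappa}$. If $t\le1$, take the competitor $\min(1,\delta/t)M^{-1}f$, and use $\|f\|^2_{\{\delta<t\}}\le Ct\|f\|^2_{H^1(D)}$. If $t>1$, take the competitor $0$. In both cases the minimum is at most $Ct\|f\|^2_{H^1(D)}$, which proves \eqref{eq:layer}.

Under the additional assumptions, \eqref{eq:near} and the boundary Schauder estimate for $\cL$ give $|W^\eps|+a|\nabla W^\eps|\le C$ in $B_{5a}(x_j)$. Hence $\|\nabla(W^\eps(u-\check u))\|\le C\|\omega^\eps\nabla u\|$, and Proposition \ref{prop:corr} holds with $u$ in place of $\check u$.

For (1), apply it to $u=K^{-1}f$, for which $W^\eps u=\sigma^2v^\eps f$. Normalize $\|f\|_{H^2(D)}=1$. Then $\|\nabla u\|+\|F\|\le C\sigma^2$ and $[u]\le C\sigma$. Since $E_1\le2\sigma\rho$, \eqref{eq:c1} gives $\cE\le C\sigma^2\rho$. Also $\|\nabla\cR^\eps F\|\le C\sigma^3$. Dividing by $\sigma^2$ and using \eqref{eq:poinc}, we obtain (1).

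For (2), apply it to $u_0$. We have $[u_0]\le C\|f\|$ and
\[
\|F+Ku_0-f\|\le C\big(\beta+|\sigma^{-2}-\sigma_0^{-2}|\big)\|f\| .
\]
The estimate follows from \eqref{eq:c1}. For the last assertion, use instead H\"older's inequality and $\|\omega^\eps\|_{L^p(D)}\le C\eta^{d/p}$, where $1/p=1/2-1/q$. \qed

\appendix

\section{Auxiliary lemmas}

We first recall two known results on the divergence equation. Part (1) is from \cite{ADM}, and part (2) is \cite[Lemma 3.17]{NS}.

\begin{lemma}\label{lem:bog}
{\rm(1)} Let $\Omega$ be a bounded John domain, and let $g\in L^2(\Omega)$ have mean zero. There is $\cB_\Omega g\in H^1_0(\Omega)$ with $\dv\cB_\Omega g=g$ and $\|\nabla\cB_\Omega g\|\le C\|g\|$, where $C$ depends only on $d$ and the John constant.

{\rm(2)} If $h\in L^2(D)$ has divergence $g\in L^2(D)$ and zero normal trace, there is $b\in H^1_0(D)$ with $\dv b=g$, $\|\nabla b\|\le C\|g\|$ and $\|b\|\le C\|h\|$.
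\end{lemma}

We use (1) only on dilates of uniformly bi-Lipschitz images of fixed connected Lipschitz domains. Their John constants are uniformly bounded.

\begin{lemma}\label{lem:trunc}
There are $L\ge8$ and $r_*>0$ with the following property. For $v\in H^1_0(D)$, $x_0\in\R^d$ and $r\le r_*$, put $\zeta=\langle v\rangle_{B_r}$ if $B_{2r}\subset D$, and $\zeta=0$ otherwise; all balls are centered at $x_0$. There is $z\in H^1_0(D\cap B_{Lr})$ such that $z=v-\zeta$ on $B_r$ and
\[
\|\nabla z\|+r^{d/2-1}|\zeta-\langle v\rangle_{B_r}|\le C\|\nabla v\|_{B_{Lr}},\qquad\|\dv z\|\le C\|\dv v\|_{B_{Lr}} .
\]
The statement with $\zeta=\langle v\rangle_{B_r}$ holds for every $v\in H^1(B_{2r})$ and $r>0$, with $z\in H^1_0(B_{2r})$ and with $2$ in place of $L$.
\end{lemma}

\begin{proof}
In the case $\zeta=\langle v\rangle_{B_r}$, let $\chi$ be a cut-off between $B_r$ and $B_{2r}$, and let $\Omega=B_{2r}\setminus\overline B_r$. In the other case, take $z=0$ if $B_r$ misses $D$. If it does not, use graph coordinates at a point of $\partial D\cap B_{2r}$. With $t=Cr$, the set $\Omega_t$ of \eqref{eq:cyl} contains $B_r\cap D$. Let $\chi$ be a Lipschitz cut-off, relative to $D$, between $\Omega_t$ and $\Omega_{2t}$. Let $\Omega=\Omega_{2t}\setminus\overline\Omega_t$, which is connected. In both cases put
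\[
m=\langle\nabla\chi\cdot(v-\zeta)\rangle_\Omega=-\frac1{|\Omega|}\int\chi\dv v,\qquad z=\chi(v-\zeta)-\cB_\Omega\big(\nabla\chi\cdot(v-\zeta)-m\big).
\]
Then $\dv z=\chi\dv v+m\mathbf 1_\Omega$. The remaining bounds follow from the Poincar\'e inequality in $B_{2r}$ or in $\Omega_{2t}$.
\end{proof}

The estimates in the next lemma are standard; compare \cite{Al1}.

\begin{lemma}\label{lem:cap}
For $R\ge2r$, put $\mathfrak c=r^{d-2}$ if $d\ge3$ and $\mathfrak c=1/\log(R/r)$ if $d=2$.
\begin{itemize}
\item[(1)] $\mathfrak c\,|\langle v\rangle_{B_r}-\langle v\rangle_{B_R}|^2\le C\|\nabla v\|^2_{B_R}$ for all $v\in H^1(B_R)$.
\item[(2)] For $\zeta\in\R^d$, there is a divergence free $\psi\in C^\infty_c(B_R)$ with $\psi=\zeta$ on $B_r$ and $\|\nabla\psi\|^2\le C\mathfrak c|\zeta|^2$.
\item[(3)] $\|v\|_Y\le C\beta^{-1/2}\|\nabla v\|_Y$ for all smooth $v$ vanishing near $\eta T$.
\end{itemize}
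\end{lemma}

\begin{proof}
The $L^1$ Poincar\'e inequality on dyadic balls gives
\begin{equation}\label{eq:mean}
|\langle v\rangle_{B_r}-\langle v\rangle_{B_R}|\le C\int_{B_R}\max(|x|,r)^{1-d}|\nabla v|,
\end{equation}
and the same with $B_R$ replaced by a concentric cube. The Cauchy--Schwarz inequality yields (1). Combining (1) with (A2), rescaled to $B_\eta$, gives (3). For (2), put
\begin{equation}\label{eq:plug}
\psi^i=\frac1{d-1}\partial_l\big(\chi(x)(\zeta^ix^l-\zeta^lx^i)\big),
\end{equation}
where $\chi=1$ on $B_r$. If $d\ge3$, take an ordinary cut-off supported in $B_{2r}$. If $d=2$, take the logarithmic cut-off $\chi=\chi_1(\log(|x|/r)/\log(R/r))$, where $\chi_1$ is smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[\frac12,\infty)$.
\end{proof}

\begin{lemma}
For $\phi\in H^1(Q_j)$, the weights \eqref{eq:weights} satisfy
\begin{align}
\|(\varpi^\eps/\omega^\eps)\phi\|_{Q_j}&\le C\big(\|\nabla\phi\|_{Q_j}+\eps^{-1}\|\phi\|_{Q_j}\big),\label{eq:hardy1}\\
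\|\varpi^\eps\phi\|_{Q_j}&\le C\|\omega^\eps\nabla\phi\|_{Q_j}\qquad\text{if }\phi=0\text{ on }B_a(x_j).\label{eq:hardy2}
\end{align}
\end{lemma}

\begin{proof}
Rescale to $Y$. We have $\varpi/\omega\le1/|y|$ if $d\ge3$, and $\varpi/\omega\le1/(|y|\log(2/|y|))$ if $d=2$. So \eqref{eq:hardy1} is Hardy's inequality, in its logarithmic form when $d=2$. For \eqref{eq:hardy2}, let $H(r)=r^{2-d}/(d-2)$, or $H(r)=\log(2/r)$ if $d=2$. On a ray that leaves $Y$ at radius $R$, integration by parts gives
\[
\int_\eta^R|\phi|^2r^{1-d}\,dr\le2\int_\eta^R|\phi||\partial_r\phi|H\,dr .
\]
By the Cauchy--Schwarz inequality, the left side is at most $4\int_\eta^R|\partial_r\phi|^2H^2r^{d-1}\,dr$. Multiply by $\beta^2$ and integrate over the directions.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADM} G. Acosta, R. G. Dur\'an and M. A. Muschietti, Solutions of the divergence operator on John domains, \emph{Adv. Math.} 206 (2006), 373--401.

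\bibitem{Al1} G. Allaire, Homogenization of the Navier--Stokes equations in open sets perforated with tiny holes I, II, \emph{Arch. Rational Mech. Anal.} 113 (1991), 209--259 and 261--298.

\bibitem{Al2} G. Allaire, Continuity of the Darcy's law in the low-volume fraction limit, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} 18 (1991), 475--499.

\bibitem{CM} D. Cioranescu and F. Murat, Un terme \'etrange venu d'ailleurs, in \emph{Coll\`ege de France Seminar, Vol. II}, Res. Notes in Math. 60, Pitman, 1982.

\bibitem{FJ} X. Fu and W. Jing, Uniform convergence for linear elastostatic systems with periodic high contrast inclusions, arXiv:2207.05367.

\bibitem{Gia} M. Giaquinta, \emph{Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems}, Princeton University Press, 1983.

\bibitem{GR} V. Girault and P.-A. Raviart, \emph{Finite Element Methods for Navier--Stokes Equations}, Springer, 1986.

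\bibitem{GZ} S. Gu and J. Zhuge, Large-scale regularity of nearly incompressible elasticity in stochastic homogenization, arXiv:2004.14568.

\bibitem{JKO} V. V. Jikov, S. M. Kozlov and O. A. Oleinik, \emph{Homogenization of Differential Operators and Integral Functionals}, Springer, 1994.

\bibitem{J20} W. Jing, A unified homogenization approach for the Dirichlet problem in perforated domains, \emph{SIAM J. Math. Anal.} 52 (2020); arXiv:1901.08251.

\bibitem{J} W. Jing, Layer potentials for Lam\'e systems and homogenization of perforated elastic medium with clamped holes, \emph{Calc. Var. Partial Differential Equations} 60 (2021); arXiv:2007.03333.

\bibitem{JLP} W. Jing, Y. Lu and C. Prange, Unified quantitative analysis of the Stokes equations in dilute perforated domains via layer potentials, arXiv:2409.16960.

\bibitem{KM} H. Kacimi and F. Murat, Estimation de l'erreur dans des probl\`emes de Dirichlet o\`u appara\^it un terme \'etrange, in \emph{Partial Differential Equations and the Calculus of Variations, Vol. II}, Birkh\"auser, 1989.

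\bibitem{KP} A. Khrabustovskyi and O. Post, Operator estimates for the crushed ice problem, \emph{Asymptot. Anal.} 110 (2018); arXiv:1710.03080.

\bibitem{Loz} A. Lozinski, Quantitative homogenization of Stokes flow in a perforated domain under low regularity of data and geometry, arXiv:2611.21037.

\bibitem{MZ} N. G. Meyers and W. P. Ziemer, Integral inequalities of Poincar\'e and Wirtinger type for BV functions, \emph{Amer. J. Math.} 99 (1977), 1345--1360.

\bibitem{NS} A. Novotn\'y and I. Stra\v skraba, \emph{Introduction to the Mathematical Theory of Compressible Flow}, Oxford University Press, 2004.

\bibitem{RS} R. Righi and Z. Shen, Dirichlet problems in perforated domains, arXiv:2402.13021.

\bibitem{Sato} N. Sato, Asymptotic analysis of Dirichlet problems in supercritically perforated domains via quantification by torsional rigidity, arXiv:2610.33621.

\bibitem{Sav} G. Savar\'e, Regularity results for elliptic equations in Lipschitz domains, \emph{J. Funct. Anal.} 152 (1998), 176--201.

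\bibitem{Shen} Z. Shen, Sharp convergence rates for Darcy's law, \emph{Comm. Partial Differential Equations} 47 (2022), 1098--1123.

\bibitem{Tar} L. Tartar, Incompressible fluid flow in a porous medium: convergence of the homogenization process, appendix to E. S\'anchez-Palencia, \emph{Non-Homogeneous Media and Vibration Theory}, Lecture Notes in Physics 127, Springer, 1980.

\end{thebibliography}

\end{document}
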